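\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal H}
\newcommand{\sh}{\mathcal T}
\newcommand{\mz}{\mathbb Z}
\newcommand{\ltz}{\ell^2(\mathbb Z)}
\newcommand{\ftz}{\{f_k\}_{k\in\mathbb Z}}
\newcommand{\Tnz}{\{T^kf_0\}_{k\in\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Span}{span}

\title{Operator representations of frames:\\ a short proof of the boundedness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christensen and Hasannasab proved that the operator $T$ generating a frame $\Tnz$ is bounded exactly when the kernel of the synthesis operator is invariant under right-shifts. Their theorem also gives two-sided norm estimates, the analogous criterion for $T^{-1}$, and a condition for $T$ to have a bounded bijective extension. We derive all of these statements from one linear equation involving the analysis operator. The only fact about frames that enters is their definition.
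\end{abstract}

\section{Introduction}

This note concerns frames for a Hilbert space $\h\neq\{0\}$ that can be written as
\begin{equation}\label{orbit}
\ftz=\Tnz,
\end{equation}
where $T$ is a linear bijection of $\Span\ftz$ onto itself, not assumed to be continuous. The main theorem of Christensen and Hasannasab \cite[Theorem 2.3]{CH} decides when $T$ and $T^{-1}$ are bounded and estimates their norms. Its essential step is to deduce boundedness from shift-invariance of the kernel of the synthesis operator. The literature handles this step as follows:
\begin{itemize}
\item In \cite{CH}, coefficient sequences are split into a component in the kernel and a component orthogonal to it. The latter is controlled by a lower estimate for the synthesis operator, quoted from \cite[Lemma 5.5.5]{CB}.
\item Christensen, Hasannasab and Rashidi \cite[Theorem 2.1]{CHR} use the same argument for frames indexed by $\mathbb N$. They also express $T$ through a dual frame.
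\item Christensen, Hasannasab and Philipp \cite[Theorem 2.3]{CHP} cite these two papers for the step in question. They also treat closable operators, and express $T$ through the pseudo-inverse of the synthesis operator.
\end{itemize}

The splitting, the dual frame and the pseudo-inverse all compensate for the fact that the synthesis operator need not be injective. The analysis operator, in contrast, is injective, and the frame bounds are by definition bounds for it and for its inverse. We therefore construct the \emph{adjoint} of the desired extension of $T$, by solving an equation for the analysis operator. The same equation gives all the other assertions of the theorem.

The ingredients have a history. Comparing frames through the ranges of their analysis operators is an idea of Balan \cite{Balan} and of Han and Larson \cite{HL}. Passing from a range inclusion to a factorization is the idea of Douglas' lemma \cite{D}, of which only a trivial case occurs here. For operators already known to be bounded, our equation \eqref{key} is a familiar intertwining relation; see, e.g., \cite[Section 2]{BHKLL}, or \cite[Lemma 3.1]{CH} for its adjoint form. The closest predecessor is \cite[Lemma 2.1]{CHP}, which describes the domain of $T^*$ through the range of the analysis operator and is used there to show that closability forces shift-invariance. Our contribution is to obtain the whole theorem, constants included, by solving the intertwining relation. The proof relies on none of the results just cited.

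Section \ref{sec:main} contains the theorem, its proof, and a comparison with the earlier arguments. An appendix, which the proof does not need, shows that the constants are optimal and that invariance in one direction does not imply invariance in the other.

We end the introduction by fixing the notation. The bounded operators on $\h$ are denoted by $B(\h)$. A sequence $\ftz$ is a {\it frame} for $\h$ with bounds $A,B>0$ if its {\it analysis operator} $Cf:=\{\la f,f_k\ra\}_{k\in\mz}$ maps $\h$ into $\ltz$ and satisfies
\begin{equation}\label{frame}
\sqrt A\,\|f\|\le\|Cf\|\le\sqrt B\,\|f\|,\qquad f\in\h.
\end{equation}
Thus $C$ is a bounded bijection of $\h$ onto
\[
M:=C(\h),
\]
with a bounded inverse $C^{-1}:M\to\h$. In particular $M$ is complete, hence closed in $\ltz$. The injectivity of $C$ means that $\Span\ftz$ is dense. So a linear operator on this span is bounded if and only if it has an extension in $B(\h)$, and the extension then has the same norm.

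The adjoint of $C$ sends the $k$th unit vector of $\ltz$ to $f_k$. It is therefore the {\it synthesis operator} $U\{c_k\}_{k\in\mz}=\sum_{k\in\mz}c_kf_k$, and its kernel is
\[
N_U=M^\perp .
\]
Finally, the {\it right-shift} is the unitary operator $\sh\{c_k\}_{k\in\mz}:=\{c_{k-1}\}_{k\in\mz}$ on $\ltz$, and $\sh^{-1}$ is the {\it left-shift}.

\section{Boundedness of $T$ and $T^{-1}$}\label{sec:main}

The following is Theorem 2.3 of \cite{CH} in full.

\begin{thm}\label{main}
Let $\ftz$ be a frame for $\h$ as in \eqref{orbit}, with bounds $A,B$.
\begin{itemize}
\item[(i)] $T$ is bounded if and only if $\sh N_U\subseteq N_U$. When this holds,
\[
1\le\|T\|\le\sqrt{B/A}.
\]
\item[(ii)] $T^{-1}$ is bounded if and only if $\sh^{-1}N_U\subseteq N_U$. When this holds,
\[
1\le\|T^{-1}\|\le\sqrt{B/A}.
\]
\item[(iii)] If both inclusions hold, then $T$ extends to a bounded bijection of $\h$.
\end{itemize}
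\end{thm}

\begin{proof}
Fix $j\in\{1,-1\}$. For $R\in B(\h)$ and $f\in\h$, the $k$th entry of $CR^*f$ is $\la f,Rf_k\ra$, and the $k$th entry of $\sh^{-j}Cf$ is $\la f,f_{k+j}\ra=\la f,T^jf_k\ra$. Hence $R$ extends $T^j$ if and only if
\begin{equation}\label{key}
CR^*=\sh^{-j}C.
\end{equation}
This equation forces $\sh^{-j}M\subseteq M$. Conversely, if that inclusion holds, the equation has the bounded solution
\begin{equation}\label{solution}
R=(C^{-1}\sh^{-j}C)^*.
\end{equation}
A closed subspace is invariant under an operator exactly when its orthogonal complement is invariant under the adjoint. Therefore
\[
T^j\text{ is bounded}\iff \sh^{-j}M\subseteq M\iff \sh^{j}N_U\subseteq N_U.
\]
In that case $\|T^j\|=\|R^*\|$, so \eqref{frame} gives
\begin{equation}\label{norm}
\sqrt A\,\|T^j\|\le\|CR^*\|\le\|C\|\,\|T^j\|.
\end{equation}
By \eqref{key} the middle term equals $\|C\|$, and $0<\|C\|\le\sqrt B$. Thus $1\le\|T^j\|\le\sqrt{B/A}$, which proves (i) and (ii).

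Under the hypothesis of (iii), the operators $C^{-1}\sh^{-1}C$ and $C^{-1}\sh C$ both belong to $B(\h)$ and are inverses of each other. The same is then true of their adjoints, the first of which extends $T$.
\end{proof}

The proof removes the following parts of the argument in \cite{CH}.
\begin{itemize}
\item No coefficient sequence is decomposed, and the inequality $A\|c\|^2\le\|Uc\|^2$ for $c\in N_U^\perp$ is neither quoted nor reproved. Its usual derivation starts from $N_U^\perp=M$ and continues with a further estimate. We need only the starting point.
\item The bound $\|T\|\ge1$ is a separate result in \cite[Proposition 2.2]{CH}, obtained by estimating all the powers $T^n$ and letting $n\to\infty$. Here the upper and the lower bound are the two halves of \eqref{norm}.
\item Part (ii) requires no reversed frame with its own synthesis operator, and part (iii) is read off from \eqref{solution}.
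\end{itemize}
One could also base a proof on the formula $U\sh U^*(UU^*)^{-1}$ for the extension of $T$, found in \cite{CHP} and, in terms of dual frames, in \cite{CHR}. That route presupposes that the frame operator $UU^*$ is invertible and that the canonical dual frame has upper bound $1/A$. Neither fact is needed above.

Equation \eqref{key} also controls all the powers of $T$ at once. For bijective $\widetilde T$, the next estimate is known from \cite[Section 4]{CHP}, where the square root of the frame operator is used.

\begin{cor}
In the setting of Theorem \ref{main}, suppose that $T$ has an extension $\widetilde T\in B(\h)$. Then
\[
\sqrt{A/B}\,\|f\|\le\|(\widetilde T^*)^nf\|\le\sqrt{B/A}\,\|f\|,\qquad f\in\h,\ n\in\mathbb N.
\]
\end{cor}

\begin{proof}
Iterating \eqref{key} with $j=1$ gives $\|C(\widetilde T^*)^nf\|=\|Cf\|$. Apply \eqref{frame} to both sides.
\end{proof}

\section*{Appendix: two examples}

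\noindent{\bf 1)} The norm estimates in Theorem \ref{main} are optimal for all $0<A\le B$. Let $\{e_k\}_{k\in\mz}$ be an orthonormal basis, and put $f_k:=\sqrt A\,e_k$ for $k\le0$ and $f_k:=\sqrt B\,e_k$ for $k\ge1$. This is a frame with optimal bounds $A,B$. It has the form \eqref{orbit} with $Te_0=\sqrt{B/A}\,e_1$ and $Te_k=e_{k+1}$ for $k\ne0$. Hence $\|T\|=\sqrt{B/A}$ and $\|T^{-1}\|=1$. Reversing the order of the frame interchanges the two values.

\bigskip

\noindent{\bf 2)} One inclusion is not enough in Theorem \ref{main} (iii). Let $\h$ be the Hardy space $H^2$ on the unit circle, and let $P:L^2\to H^2$ be the orthogonal projection. Let $q$ equal $1$ on the upper half of the circle and $-1$ on the lower half. Since $\{qz^{-k}\}_{k\in\mz}$ is an orthonormal basis for $L^2$, the vectors $f_k:=P(qz^{-k})$ form a frame for $\h$ with $A=B=1$.

These vectors are linearly independent. Indeed, suppose that $P(qp)=0$ for a trigonometric polynomial $p$. For large $n$, the function $z^n\overline{(q-1)p}$ belongs to $H^2$, and it vanishes on the upper half of the circle. An $H^2$ function that vanishes on a set of positive measure is zero \cite[Theorem 17.18]{Rudin}. So $p$ vanishes on the lower half of the circle, and thus $p=0$.

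It follows that $Tf_k:=f_{k+1}$ defines a linear bijection of $\Span\ftz$. The backward shift $\widetilde Tf:=P(z^{-1}f)$ is a bounded extension of $T$, and it is not injective because $\widetilde T1=0$. By parts (i) and (iii) of Theorem \ref{main}, the kernel $N_U$ is invariant under $\sh$ but not under $\sh^{-1}$.

\end{document}
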